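\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\om}{\omega}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}

\begin{document}

\title[K\"ahler criteria beyond the pluriclosed condition]{K\"ahler criteria for Hermitian metrics beyond the pluriclosed condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55 (primary), 32J27, 58J20 (secondary)}
\keywords{Hermitian manifolds; pluriclosed metrics; plurinegative metrics; first Gauduchon metrics; Todd genus; Fino--Vezzoni conjecture}

\begin{abstract}
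We consider compact complex $n$-manifolds with a Hermitian metric satisfying $\sqrt{-1}\,\partial\bar\partial\omega\wedge\omega\le0$ if $n$ is odd, or $\sqrt{-1}\,\partial\bar\partial\omega\le0$ if $n$ is even. We prove that such a manifold is K\"ahler unless its Hodge numbers $h^{0,q}$ and $h^{p,0}$ satisfy a sharp inequality. In particular, it is projective if it has positive Todd genus and no holomorphic forms of positive degree. We also extend the Fino--Vezzoni theorem to first Gauduchon metrics on threefolds fibred in K\"ahler surfaces over a curve.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $(M^n,g)$ be a compact connected Hermitian manifold with fundamental form $\om$. The metric is {\em balanced} if $d(\om^{n-1})=0$, {\em pluriclosed} if $\ddb\om=0$, and {\em Hermitian-symplectic} if $\om$ is the $(1,1)$-part of a closed real $2$-form. Fino and Vezzoni conjectured that the existence of a balanced metric and of a pluriclosed metric forces $M$ to be K\"ahler \cite{FV2,FV16}. Streets and Tian asked whether a Hermitian-symplectic metric does the same \cite{ST}.

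Both problems have now been solved. Earlier cases of the first include twistor spaces \cite{Verbitsky}, Fujiki's class $\mathcal C$ \cite{Chiose}, and balanced Bismut torsion-parallel manifolds \cite{CZBTP}. Ren and Tang settled both problems for threefolds. They also showed that a pluriclosed threefold is K\"ahler exactly when its Aeppli and Bott--Chern numbers satisfy $h^{0,1}_A=h^{0,1}_{BC}$ \cite{RT}. Chen and Zheng then proved both conjectures in every dimension \cite{CZFV,CZST}, and Conti and Marigliano gave another proof of the first \cite{CM}.

Two questions arise from these results. The first is whether Hodge numbers can detect the K\"ahler property of a pluriclosed manifold when $n\ge4$. The Ren--Tang argument does not extend directly, because $\om^{n-2}$ is in general not $\ddb$-closed; see \cite[\S1]{CZFV}. The second is whether the overdetermined system $\ddb\om=0$ is needed at all. Two weaker conditions have been studied. One is {\em plurinegativity}, $\ii\ddb\om\le0$ \cite{Ivashkovich,Verbitsky,AGL}. The other, for $n=3$, is the {\em first Gauduchon} condition $\ddb\om\wedge\om=0$ of Fu, Wang and Wu \cite{FuWangWu}. The last step of the proof in \cite{CZBTP} uses only this scalar equation when $n=3$.

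In this paper we work with the inequality
\begin{equation}\label{eq:star}
\ii\ddb\om\wedge\om\le0\quad\text{if $n$ is odd},
\qquad\qquad
\ii\ddb\om\le0\quad\text{if $n$ is even}.
\end{equation}
The sign convention for forms is given in Section \ref{sec:prelim}. Pluriclosed and plurinegative metrics satisfy \eqref{eq:star}, and so do first Gauduchon metrics on threefolds. Let $N$ be the largest even integer less than $n$. Write $h^{0,q}=\dim H^q(M,\mathcal O)$, and let $h^{p,0}_{BC}$ be the dimension of the space of closed holomorphic $p$-forms.

\begin{theorem}\label{thm:main}
Let $M^n$ be a compact connected complex manifold with $n\geq3$, and let $g$ be a Hermitian metric satisfying \eqref{eq:star}. If
\begin{equation}\label{eq:hodge}
\sum_{q=0}^N(-1)^qh^{0,q}\ >\ h^{2,0}_{BC}+h^{4,0}_{BC}+\cdots+h^{N,0}_{BC},
\end{equation}
then $g$ is Hermitian-symplectic, in particular pluriclosed, and $M$ admits a K\"ahler metric.
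\end{theorem}

No balanced metric is assumed. The strict inequality cannot be weakened. Indeed, the standard metric on the Hopf manifold $(\C^n\setminus\{0\})/\langle2\rangle$ has $\ii\ddb\om=-(\ii\ddb\log|z|^2)^2\le0$, and there both sides of \eqref{eq:hodge} are zero.

\begin{corollary}\label{cor:main}
Let $M^n$ be a compact connected complex manifold with $n\geq3$ which satisfies one of the following conditions:
\begin{enumerate}
\item the Todd genus $\chi(M,\mathcal O)$ is positive, and $M$ has no nonzero holomorphic form of positive degree;
\item $n$ is odd, the canonical bundle is trivial, and $M$ has no nonzero holomorphic form of positive even degree;
\item $H^{p,0}_A(M)=0$ for every odd $p<N$;
\item $M$ satisfies the $\ddb$-lemma and has no nonzero holomorphic form of odd degree less than $N$.
\end{enumerate}
Then $M$ admits a metric satisfying \eqref{eq:star} if and only if it is K\"ahler. In cases {\rm(1)} and {\rm(2)} it is then projective.
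\end{corollary}

Our second theorem assumes nothing about the Hodge numbers of $M$.

\begin{theorem}\label{thm:fibred}
Let $M^3$ be a compact connected complex threefold with a surjective holomorphic map to a curve whose general fibre is K\"ahler. Then every Hermitian metric on $M$ with $\ii\ddb\om\wedge\om\le0$ is pluriclosed. Consequently, if $M$ admits a balanced metric and a first Gauduchon metric, then it admits a K\"ahler metric.
\end{theorem}

For example, the Iwasawa manifold, the twistor spaces of K3 surfaces and of flat $4$-tori, and Calabi's threefolds \cite{Calabi,Fei} are balanced, non-K\"ahler and fibred in this way. So they have no first Gauduchon metric, invariant or not. For Calabi's threefolds, compare the discussion in \cite{FuWangWu}.

These theorems answer the two questions only in part. We do not prove that a pluriclosed manifold of dimension $n\ge4$ with $h^{0,1}_A=h^{0,1}_{BC}$ is K\"ahler. Nor do we decide whether every balanced threefold with a first Gauduchon metric is K\"ahler.

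Here is the idea of the proof of Theorem \ref{thm:main}. A metric is Hermitian-symplectic when $\db\psi_2+\partial\om=0$ for some $\partial$-closed $(2,0)$-form $\psi_2$. We embed this equation in a system for forms $\psi_0,\psi_2,\ldots,\psi_N$ of all even degrees. The terms containing $\partial\om\wedge\db\om$, which obstruct the three-dimensional argument, then cancel between consecutive degrees. The trace of the system is elliptic, and the Hodge--Riemann relations together with \eqref{eq:star} show that a solution of the trace solves the whole system. An index count produces a solution with $\psi_0=1$, and the theorem of \cite{CZST} gives the K\"ahler metric.

For pluriclosed threefolds, the plan of solving a traced equation by an index count and recovering its primitive part by integration is due to Ren and Tang \cite[Lemmas 5.3 and 5.4]{RT}. Our integral identity is of the same kind as Bismut's Lichnerowicz formula with torsion \cite{Bismut}. For pluriclosed metrics, the twisted operator $\db+\partial\om\wedge$ appears in Cavalcanti's Hodge theory \cite{Cavalcanti}.

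\vspace{0.3cm}

\section{Preliminaries}\label{sec:prelim}

Write $\Omega^{p,q}$ for the smooth $(p,q)$-forms on $M$, and $\Lambda$ for the adjoint of $\om\wedge$. Put $\om_m=\om^m/m!$ for $m\ge0$ and $\om_m=0$ for $m<0$. The Aeppli group in bidegree $(p,0)$ is
$$
H^{p,0}_A(M)=\{\alpha\in\Omega^{p,0}:\ \ddb\alpha=0\}\,/\,\partial\Omega^{p-1,0}.
$$
By conjugation, the cohomology $H^{p,0}_\partial$ of the complex $(\Omega^{\bullet,0},\partial)$ has dimension $h^{0,p}$.

For a real $(k,k)$-form $\Theta$, we write $\Theta\ge0$ if
$$
(\sqrt{-1})^{(n-k)^2}\,\Theta\wedge\chi\wedge\bar\chi\ge0
\qquad\text{for every $(n-k,0)$-form $\chi$}.
$$
This property is preserved by wedge product with $\om$. Thus \eqref{eq:star} implies
\begin{equation}\label{eq:sign}
\mathcal E_p(\psi):=-\int_M\psi\wedge\bar\psi\wedge\ii\ddb\om\wedge\om_{n-p-2}\ \ge0
\qquad\text{for all even $p$ and }\psi\in\Omega^{p,0}.
\end{equation}
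Indeed, if $n$ is odd, then $n-p-2\ne0$, so either the integrand vanishes or it contains a factor $\om$.

For even $p\le n-1$, define a Hermitian form on $\Omega^{p,1}$ by
$$
Q_p(\gamma,\gamma')=\ii\int_M\gamma\wedge\overline{\gamma'}\wedge\om_{n-p-1},
\qquad Q_p(\gamma)=Q_p(\gamma,\gamma).
$$
We shall use the following standard facts \cite[Chapter V]{Wells}. All norms are $L^2$-norms with respect to $g$.

\begin{lemma}\label{lem:HR}
Let $p\le n-1$ be even.
\begin{enumerate}
\item If $\gamma\in\Omega^{p,1}$ and $\Lambda\gamma=0$, then $Q_p(\gamma)=-\|\gamma\|^2$.
\item If $\chi\in\Omega^{p+1,0}$, then $\ii\int_M\chi\wedge\bar\chi\wedge\om_{n-p-1}=\|\chi\|^2$.
\item On $\Omega^{k,0}$ one has $\Lambda(\om\wedge\chi)=(n-k)\chi$, and $\Lambda\db+\ii\partial^*$ is an operator of order zero.
\end{enumerate}
\end{lemma}

We quote two recent theorems.

\begin{lemma}[Chen--Zheng, \cite{CZST}]\label{lem:ST}
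A compact complex manifold which admits a Hermitian-symplectic metric admits a K\"ahler metric.
\end{lemma}

\begin{lemma}[Ren--Tang, {\cite[Corollary 1.2]{RT}}]\label{lem:FV}
A compact complex threefold which admits a balanced metric and a pluriclosed metric admits a K\"ahler metric.
\end{lemma}

\vspace{0.3cm}

\section{An integral identity for forms of even degree}

In this section $g$ is an arbitrary Hermitian metric on the compact manifold $M^n$. Let $p$ be even, and put $m=n-p-1$. When $m\ge2$, define $\delta:\Omega^{p,0}\to\Omega^{p+2,1}$ by
$$
\delta\psi=\psi\wedge\partial\om+\frac1{m-1}\,\om\wedge\partial\psi .
$$
The coefficient is chosen so that
\begin{equation}\label{eq:delta}
\delta\psi\wedge\om_{m-2}=\partial(\psi\wedge\om_{m-1}).
\end{equation}

\begin{lemma}\label{lem:orth}
If $m\ge2$, $\psi\in\Omega^{p,0}$ and $\psi'\in\Omega^{p+2,0}$, then $Q_{p+2}(\db\psi',\delta\psi)=0$.
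\end{lemma}

\begin{proof}
By \eqref{eq:delta}, this number equals $\ii\int_M\db\psi'\wedge\db(\bar\psi\wedge\om_{m-1})$, which vanishes by Stokes' theorem.
\end{proof}

\begin{proposition}\label{prop:identity}
Let $p\le n-1$ be even, $m=n-p-1$, and $\psi\in\Omega^{p,0}$.
\begin{enumerate}
\item If $m\ge2$, then
\begin{equation}\label{eq:identity}
Q_p(\db\psi)+Q_{p+2}(\delta\psi)=\frac1{m-1}\|\partial\psi\|^2+\mathcal E_p(\psi).
\end{equation}
\item If $m\le1$ and $\partial\psi=0$, then $Q_p(\db\psi)=\mathcal E_p(\psi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the wedge signs. Since $\psi$ has even degree,
$$
\ddb(\psi\bar\psi)=\ddb\psi\,\bar\psi-\db\psi\,\partial\bar\psi+\partial\psi\,\db\bar\psi+\psi\,\ddb\bar\psi .
$$
Multiply by $\om_m$ and integrate. By Stokes' theorem, the first and last terms on the right give
$$
\int_M\ddb\psi\,\bar\psi\,\om_m=-\int_M\partial\psi\,\db(\bar\psi\,\om_m),
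\qquad
\int_M\psi\,\ddb\bar\psi\,\om_m=-\int_M\partial(\psi\,\om_m)\,\db\bar\psi .
$$
The left side gives $\int_M\psi\bar\psi\,\ddb\om_m$, where
$$
\ddb\om_m=\ddb\om\,\om_{m-1}+\partial\om\,\db\om\,\om_{m-2}.
$$
Set
$$
X=\ii\int_M\bigl(\partial\psi\,\bar\psi\,\db\om+\psi\,\partial\om\,\db\bar\psi\bigr)\,\om_{m-1},
\qquad
Y=\ii\int_M\psi\bar\psi\,\partial\om\,\db\om\,\om_{m-2}.
$$
Collecting terms and using Lemma \ref{lem:HR}(2), we obtain, for every $m\ge0$,
\begin{equation}\label{eq:first}
Q_p(\db\psi)=-\|\partial\psi\|^2-X-Y+\mathcal E_p(\psi).
\end{equation}
If $\partial\psi=0$, then $X=0$, and if $m\le1$, then $Y=0$. This proves (2).

Now let $m\ge2$. We have $\om\,\om_{m-2}=(m-1)\om_{m-1}$ and $\om^2\om_{m-2}=m(m-1)\om_m$. Expanding $\delta\psi\,\overline{\delta\psi}\,\om_{m-2}$ therefore gives
\begin{equation}\label{eq:second}
Q_{p+2}(\delta\psi)=Y+X+\frac m{m-1}\|\partial\psi\|^2 .
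\end{equation}
The sum of \eqref{eq:first} and \eqref{eq:second} is \eqref{eq:identity}.
\end{proof}

\vspace{0.3cm}

\section{The traced system and its index}

For $\psi=(\psi_0,\psi_2,\ldots,\psi_N)$ with $\psi_p\in\Omega^{p,0}$, put
$$
\gamma_0=\db\psi_0,
\qquad
\gamma_p=\db\psi_p+\delta\psi_{p-2}\quad(p=2,4,\ldots,N).
$$
Here $\delta\psi_{p-2}$ is defined, because $n-(p-2)-1\ge2$ for $p\le N$. Let $\mathcal K$ be the vector space of all $\psi$ such that
\begin{equation}\label{eq:traced}
\Lambda\gamma_p=0\quad(p=2,4,\ldots,N),
\qquad
\partial\psi_N=0 .
\end{equation}

\begin{lemma}\label{lem:index}
For every Hermitian metric, $\dim\mathcal K\ge\sum_{q=0}^N(-1)^qh^{0,q}$.
\end{lemma}

\begin{proof}
Adjoin an unknown $\psi_{N+2}\in\Omega^{N+2,0}$. This space is zero if $n$ is odd, and it is $\Omega^{n,0}$ if $n$ is even. Define
$$
\mathcal A:\bigoplus_{p\ \rm even}\Omega^{p,0}\longrightarrow\bigoplus_{p\ \rm odd}\Omega^{p,0}
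$$
by
$$
(\mathcal A\psi)_{p-1}=\Lambda\gamma_p\quad(p=2,4,\ldots,N),
\qquad
(\mathcal A\psi)_{N+1}=\partial\psi_N+\partial^*\psi_{N+2}.
$$
By Lemma \ref{lem:HR}(3),
$$
\Lambda\gamma_p=-\ii\partial^*\psi_p+\frac{n-p+1}{n-p}\,\partial\psi_{p-2}+\text{terms of order zero}.
$$
So the principal part of $\mathcal A$ on each $\Omega^{p,0}$ has the form $a_p\partial+b_p\partial^*$ with $a_p,b_p\in\C^*$.

Every such operator is elliptic. To see this, let $\xi$ be a nonzero $(1,0)$-covector, and write $\psi_p=\psi_p'+\xi\wedge\psi_p''$ with $\psi_p',\psi_p''$ in the exterior algebra of $\xi^\perp$. Up to nonzero factors, the symbol sends $\psi_p'$ to $\xi\wedge\psi_p'$ and $\xi\wedge\psi_p''$ to $\psi_p''$. Hence it is bijective. Deforming $a_p$ and $b_p$ to $1$ inside $\C^*$, we find
$$
\operatorname{ind}\mathcal A=\operatorname{ind}(\partial+\partial^*)=\sum_{q=0}^n(-1)^qh^{0,q}.
$$

The $\partial$-harmonic $(N+1,0)$-forms are orthogonal to the image of $\mathcal A$, so $\dim\operatorname{coker}\mathcal A\ge h^{0,N+1}$. The forms $\partial\psi_N$ and $\partial^*\psi_{N+2}$ are orthogonal to each other. Thus $\ker\mathcal A$ is the direct sum of $\mathcal K$ and the space of $\partial$-harmonic $(N+2,0)$-forms. It follows that
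$$
\dim\mathcal K\ge\operatorname{ind}\mathcal A+h^{0,N+1}-h^{0,N+2}=\sum_{q=0}^N(-1)^qh^{0,q}. \qedhere
$$
\end{proof}

Under \eqref{eq:star}, the traced system implies the full one.

\begin{proposition}\label{prop:full}
Suppose that $g$ satisfies \eqref{eq:star}, and let $\psi\in\mathcal K$. Then
\begin{equation}\label{eq:full}
\db\psi_0=0,
\qquad
\db\psi_p+\psi_{p-2}\wedge\partial\om=0\quad(p=2,4,\ldots,N),
\end{equation}
and $\partial\psi_p=0$ for every $p$.
\end{proposition}

\begin{proof}
The form $\gamma_0$ is primitive for degree reasons, and the other $\gamma_p$ are primitive by \eqref{eq:traced}. In the sums below, $p$ is even. By Lemmas \ref{lem:HR}(1) and \ref{lem:orth},
$$
-\sum_{p=0}^N\|\gamma_p\|^2
=\sum_{p=0}^NQ_p(\gamma_p)
=\sum_{p=0}^{N-2}\bigl(Q_p(\db\psi_p)+Q_{p+2}(\delta\psi_p)\bigr)+Q_N(\db\psi_N).
$$
Since $\partial\psi_N=0$ and $n-N-1\le1$, Proposition \ref{prop:identity} applies to every term on the right. We get
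$$
\sum_{p=0}^N\|\gamma_p\|^2+\sum_{p=0}^{N-2}\frac{\|\partial\psi_p\|^2}{n-p-2}+\sum_{p=0}^N\mathcal E_p(\psi_p)=0 .
$$
All the terms are nonnegative by \eqref{eq:sign}, so all of them vanish. Hence $\partial\psi_p=0$ for every $p$, and the equations $\gamma_p=0$ become \eqref{eq:full}.
\end{proof}

\vspace{0.3cm}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For even $p$, let $\mathcal K_p\subset\mathcal K$ be the subspace on which all components of degree less than $p$ vanish. If $\psi\in\mathcal K_p$, then Proposition \ref{prop:full} gives $\partial\psi_p=\db\psi_p=0$. Thus $\mathcal K_p/\mathcal K_{p+2}$ embeds in the space of closed holomorphic $p$-forms, and
$$
\dim\mathcal K_2\le h^{2,0}_{BC}+h^{4,0}_{BC}+\cdots+h^{N,0}_{BC}.
$$
By \eqref{eq:hodge} and Lemma \ref{lem:index}, we have $\mathcal K\ne\mathcal K_2$. So some $\psi\in\mathcal K$ has $\psi_0\ne0$. The function $\psi_0$ is holomorphic, hence constant, and we may assume $\psi_0=1$. Then
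$$
\partial\psi_2=0,\qquad\db\psi_2+\partial\om=0 .
$$
These equations and their conjugates say that $\om+\psi_2+\bar\psi_2$ is closed. So $g$ is Hermitian-symplectic, and $\ddb\om=-\db\partial\om=0$. By Lemma \ref{lem:ST}, $M$ admits a K\"ahler metric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A K\"ahler metric satisfies \eqref{eq:star}. For the converse, it suffices to check \eqref{eq:hodge}.

In case (1), the right side of \eqref{eq:hodge} is zero, and $h^{0,n}=0$ by Serre duality. The left side is therefore $\chi(M,\mathcal O)$ if $n$ is odd, and $\chi(M,\mathcal O)+h^{0,n-1}$ if $n$ is even. It is positive in both cases.

In case (2), Serre duality gives $\chi(M,\mathcal O)=0$ and $h^{0,n}=1$. So the left side is $1$ and the right side is $0$.

In case (3), the natural map $H^{p,0}_\partial\to H^{p,0}_A$ is injective, so $h^{0,p}=0$ for odd $p<N$. Let $p$ be even with $2\le p\le N$, and suppose that a closed holomorphic $p$-form $\sigma$ equals $\partial\alpha$. Then $\ddb\alpha=0$. Since $H^{p-1,0}_A=0$, the form $\alpha$ is $\partial$-exact, and $\sigma=0$. Hence $h^{p,0}_{BC}\le h^{0,p}$, and \eqref{eq:hodge} follows from $h^{0,0}=1$.

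Under the $\ddb$-lemma, $H^{p,0}_A$ is isomorphic to the space of holomorphic $p$-forms, so (4) implies (3). Finally, a compact K\"ahler manifold without holomorphic $2$-forms is projective by Kodaira's theorem.
\end{proof}

\vspace{0.3cm}

\section{Threefolds fibred over a curve}

Throughout this section $n=3$. For a real $(1,1)$-form $a$, put
$$
E(a)=Q_2(\partial a)=\ii\int_M\partial a\wedge\db a=-\int_Ma\wedge\ii\ddb a .
$$
By Stokes' theorem,
\begin{equation}\label{eq:aeppli}
E(a+\db\alpha+\partial\bar\alpha)=E(a)\qquad\text{for all }\alpha\in\Omega^{1,0}.
\end{equation}
For a real function $f$, the case $p=0$ of \eqref{eq:identity} gives
\begin{equation}\label{eq:conformal}
E(f\om)=\int_M\ii\partial f\wedge\db f\wedge\om^2-\int_Mf^2\,\om\wedge\ii\ddb\om .
\end{equation}
Thus
$$
\lambda(\om)=\inf_{f\ne0}\frac{E(f\om)}{\int_Mf^2\om^3}
$$
is the lowest eigenvalue of a scalar self-adjoint elliptic operator, and it is simple. Its sign is opposite to that of the invariant $\gamma_1$ of \cite{FuWangWu}.

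Let $\pi:M\to C$ be as in Theorem \ref{thm:fibred}. By Stein factorization, we may assume that $C$ is smooth and that the fibres $F_z$ are connected. Let $C^0\subset C$ be the set of regular values, whose complement is finite, and put $M^0=\pi^{-1}(C^0)$. The fibres over $C^0$ are diffeomorphic and have even first Betti number, so they are all K\"ahler \cite{Buchdahl,Lamari}. We write $x\cdot y$ for the complex-bilinear intersection form on $H^2(F_z,\C)$.

\begin{lemma}\label{lem:fibrewise}
For every Hermitian metric $\om$ on $M$, there are a smooth function $f_0>0$ and a smooth $(1,0)$-form $\alpha$ on $M^0$ with the following properties. The form $f_0\om+\db\alpha+\partial\bar\alpha$ is closed on each fibre, and its class $e(z)\in H^{1,1}(F_z,\mathbb R)$ satisfies $e\cdot e=1$.
\end{lemma}

\begin{proof}
By Gauduchon's theorem \cite{Gauduchon84}, choose $f_0>0$ so that $f_0\om$ is pluriclosed on each fibre. On $F_z$, the form $\partial(f_0\om)$ is closed and $\partial$-exact. By the $\ddb$-lemma it equals $-\ddb\alpha$ for some $(1,0)$-form $\alpha$ on $F_z$. The kernels of the elliptic operators involved have constant dimension, so $f_0$ and $\alpha$ can be chosen smooth in $z$ \cite{KS}. Extend $\alpha$ to a form on $M^0$ by a smooth splitting of the tangent bundle.

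The form $f_0\om+\db\alpha+\partial\bar\alpha$ is then closed on $F_z$. Subtracting $d(\alpha+\bar\alpha)$ shows that its class is also represented by $f_0\om-\partial\alpha-\db\bar\alpha$. Hence
$$
e\cdot e=\int_{F_z}\bigl((f_0\om)^2+2\,\partial\alpha\wedge\db\bar\alpha\bigr)>0 .
$$
Multiplying $f_0$ and $\alpha$ by the function $(e\cdot e)^{-1/2}$ of $z$ gives the normalization.
\end{proof}

\begin{proposition}\label{prop:energy}
For every real $u\in C^\infty_c(C^0)$, one has $E(uf_0\om)\le\int_C\ii\partial u\wedge\db u$. Consequently $\lambda(\om)\le0$ for every Hermitian metric $\om$ on $M$.
\end{proposition}

\begin{proof}
Put $a=uf_0\om+\db(u\alpha)+\partial(u\bar\alpha)$. This is a smooth form on $M$, and $E(a)=E(uf_0\om)$ by \eqref{eq:aeppli}. It is closed on each fibre, with class $ue$. So over a coordinate disc in $C^0$ we can write
$$
\partial a=dz\wedge b+d\bar z\wedge b',
$$
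where $b$ has type $(1,1)$ and $b'$ has type $(2,0)$. Then
\begin{equation}\label{eq:density}
\ii\partial a\wedge\db a=\ii dz\wedge d\bar z\wedge(b\wedge\bar b-b'\wedge\bar b').
\end{equation}
Also $da=dz\wedge B+d\bar z\wedge\bar B$, where $B=b+\bar b'$. Therefore $B$ is closed on $F_z$, and its class is the Gauss--Manin derivative $\nabla_z(ue)$. Since $e\cdot e=1$, we get $[B]\cdot e=u_z$.

The form $B$ has no $(2,0)$-part. Hence $[B]=x+[\bar\sigma]$, where $x\in H^{1,1}(F_z)$ and $\sigma$ is the $L^2$-projection of $b'$ onto the holomorphic $2$-forms of $F_z$. We have $x\cdot e=u_z$, so the Hodge index theorem gives $x\cdot\bar x\le|u_z|^2$. It follows that
$$
\begin{aligned}
\int_{F_z}(b\wedge\bar b-b'\wedge\bar b')
&=[B]\cdot[\bar B]-2\int_{F_z}b'\wedge\bar b'\\
&=x\cdot\bar x+\int_{F_z}\sigma\wedge\bar\sigma-2\int_{F_z}b'\wedge\bar b'
\ \le\ |u_z|^2 .
\end{aligned}
$$
Together with \eqref{eq:density}, this proves the first assertion.

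A finite subset of $C$ has zero capacity. So there are functions $u_j\in C^\infty_c(C^0)$, equal to $1$ on a fixed disc, with $\int_C\ii\partial u_j\wedge\db u_j\to0$. The integrals $\int_M(u_jf_0)^2\om^3$ are bounded away from zero. Hence $\lambda(\om)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibred}]
Suppose that $\ii\ddb\om\wedge\om\le0$. Both terms on the right of \eqref{eq:conformal} are then nonnegative, so Proposition \ref{prop:energy} gives $\lambda(\om)=0$. Applying \eqref{eq:conformal} to the first eigenfunction shows that this function is constant and that $E(\om)=0$.

Let $b$ be any real $(1,1)$-form. For small $t$, the form $\om+tb$ is a Hermitian metric. The simple eigenvalue $\lambda(\om+tb)$ depends smoothly on $t$, and by Proposition \ref{prop:energy} it has a maximum at $t=0$. The first variation formula for a simple eigenvalue gives
$$
0=\frac d{dt}\Big|_{t=0}\lambda(\om+tb)
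=\frac{\frac d{dt}\big|_{t=0}E(\om+tb)}{\int_M\om^3}
=-\frac{2\int_Mb\wedge\ii\ddb\om}{\int_M\om^3}.
$$
Since $b$ is arbitrary, $\ddb\om=0$. If $M$ also admits a balanced metric, then it is K\"ahler by Lemma \ref{lem:FV}.
\end{proof}

\vspace{0.3cm}

\noindent\textbf{Generative AI disclosure.}
This paper was written by an AI system. Lemmas \ref{lem:ST} and \ref{lem:FV} are quoted from recent preprints and are not reproved here.

\vspace{0.3cm}

\end{document}
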